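\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\var}[1]{\texttt{\symbol{"5C}}#1}
\newcommand{\nlog}{\textbf{NLOG}}
\newcommand{\np}{\textbf{NP}}
\newcommand{\pspace}{\textbf{PSPACE}}
\newcommand{\nspace}{\textbf{NSPACE}}
\newcommand{\ntime}{\textbf{NTIME}}
\newcommand{\ntisp}{\textbf{NTISP}}
\newcommand{\per}{\textbf{PER}}
\newcommand{\rewbl}{\textup{REWBLk}}
\newcommand{\prewb}{\textup{REWB}(+)}
\newcommand{\nrewb}{\textup{REWB}(-)}
\newcommand{\rlang}{\textbf{REWBLk}}
\newcommand{\plang}{\textbf{REWB}(+)}
\newcommand{\nlang}{\textbf{REWB}(-)}
\newcommand{\bin}{\mathrm{bin}}
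\newcommand{\pre}{\sqsubseteq}

\title{Regular Expressions with Backreferences and\\ Positive Lookaheads Almost Capture NLOG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular expressions with backreferences and lookaheads define exactly \nlog, the languages of log-space nondeterministic Turing machines (NTMs).
Uezato proved this using both positive and negative lookaheads, and left open what each kind achieves alone.
We show that unnested positive lookaheads suffice for every \nlog{} language, except on words of length $n$ that consist of a very short prefix followed by repetitions of a very short block.
Here ``very short'' means at most $\log\cdots\log n$, for any fixed number of logarithms.
On these words we determine the power of positive lookaheads up to polylogarithmic factors:
a log-space NTM running in time $n/\log^4 n$ on a compressed input is sufficient, and one running in time $n\log^2 n$ is necessary.
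In particular, positive lookaheads define the unary primes, contrary to a conjecture of Uezato.
They capture all of \nlog{} if nondeterministic linear space can be simulated in linear space and time $2^\ell/\ell^5$, and only if this is possible in time $2^\ell\ell^2$.
For negative lookaheads we prove Uezato's second conjecture in a sharp form: they capture \nlog{} if and only if the alphabet is unary.
\end{abstract}

\section{Introduction}\label{sec:intro}

A backreference lets a regular expression reuse text that it has matched before.
For instance, $(a^*)_x\,b\,\var{x}$ stores a block of $a$'s in the variable $x$ and demands the same block after the letter $b$.
A lookahead inspects text without consuming it.
The positive lookahead $?(E)$ requires $E$ to match at the current position, and the negative lookahead $!(E)$ requires $E$ to fail there.
We write REWB for regular expressions with backreferences, and \prewb, \nrewb{} and \rewbl{} for the extensions by positive, negative and both kinds of lookaheads.
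Boldface denotes the corresponding language classes.
The following facts are known.
\begin{enumerate}
\item REWB languages belong to \nlog~\cite{Schmid}, and the membership problem of REWB is \np-complete~\cite{Aho}.
\item Either kind of lookahead makes REWB strictly more expressive~\cite{CT}.
\item $\rlang=\nlog$, and the membership problem of \rewbl{} is \pspace-complete~\cite{Uezato}.
\end{enumerate}

The proof of $\nlog\subseteq\rlang$ stores the configuration of a machine in variables.
Positive lookaheads update the variables, and negative lookaheads locate the end of the input.
Uezato~\cite[Section~7]{Uezato} asked whether both are needed and made two conjectures:
\begin{enumerate}
\item[(i)] \prewb{} cannot define $L_{\text{prime}}=\set{a^n : n\text{ is prime}}$.
\item[(ii)] Some language in \nlog{} cannot be defined in \nrewb.
\end{enumerate}

We refute (i) and prove (ii), as consequences of more general results.
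Call a word of length $n$ \emph{almost periodic} if it has the form $uv^m$ with $|uv|$ bounded by a fixed iterated logarithm of $n$.
Let $\per(t)$ consist of the languages in \nlog{} whose almost periodic words can be recognized from $u$, $v$ and the binary digits of $m$ by an NTM in time $O(t(n))$ and space $O(\log n)$.
The precise form is Definition~\ref{def:per}.
\begin{enumerate}
\item[(I)] $\per(n/\log^4 n)\subseteq\plang\subseteq\per(n\log^2 n)$. The first inclusion needs no nested lookaheads.
\item[(II)] $\nlang=\nlog$ over an alphabet $\Sigma$ if and only if $|\Sigma|=1$.
\item[(III)] The membership problem of \prewb{} is \pspace-complete, even for unnested lookaheads and the fixed input word $a$.
\end{enumerate}
By (I), every language in \nlog{} is defined by a \prewb{} expression up to an iterated-logarithmic number of words of each length.
It is defined exactly once an end marker is appended to its words.
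The table compares the three classes.

\begin{center}
\begin{tabular}{c|c|c}
 & Language Class & Membership Problem\\\hline
\rewbl & $=\nlog$~\cite{Uezato} & \pspace-complete~\cite{Uezato}\\\hline
\prewb & \begin{tabular}{c}$\supseteq\per(n/\log^4 n)$ (I)\\ $\subseteq\per(n\log^2 n)$ (I)\end{tabular} & \pspace-complete (III)\\\hline
\nrewb & \begin{tabular}{c}$=\nlog$ if $|\Sigma|=1$ (II)\\ $\subsetneq\nlog$ if $|\Sigma|\ge2$ (II)\end{tabular} & \pspace-complete~\cite{Uezato}
\end{tabular}
\end{center}

We do not decide whether $\plang=\nlog$.
Result (I) shows that either answer would settle a major problem (Corollary~\ref{cor:barrier}).
Equality implies $\nlog\ne\np$.
Inequality implies that some problem in nondeterministic linear space needs nearly $2^\ell$ time on inputs of length $\ell$, on all linear-space NTMs.

\subsection{Difficulty in Removing Negative Lookaheads}

Consider a \prewb{} expression on the input $a^n$.
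Its variables hold numbers, and concatenation adds them.
A lookahead can check that a sum is at most $n$, but it cannot check that a sum is large.
Equality is enforced only once, by the requirement that the whole input is consumed.
This leaves two problems.
\begin{description}
\item[(A)] Simulating a machine takes many exact comparisons. All of them must be certified by the single equality at the end.
\item[(B)] Lookaheads can change variables without consuming input, so a match may pass through polynomially many configurations. For a nearly linear time bound, we must show that such long matches are unnecessary.
\end{description}

\paragraph*{Our Idea: Unique Suffixes, Complementary Pairs and Factorization Forests}
For (A), a suffix that occurs only once in the input serves as an end marker.
If such a suffix starts at position $r$, it provides exact counters with values up to $r$.
If no such suffix starts late, then the input has a long periodic tail.
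In this tail we store pairs of numbers with a fixed sum, which turns counters of range $b$ into counters of range $2^b$.
A constant number of repetitions of this step covers every input that is not almost periodic.
On the remaining inputs we add up the squared errors of all comparisons and check at the end that the total is zero.
The total must fit into the input, which is why a time bound appears.

For (B), at most $n$ steps of a match join pieces of the final output.
Between two such steps, smaller values are always at least as good as larger ones.
Simon's factorization forest theorem then shows that every long stretch contains a removable loop.

\paragraph*{Structure of Paper}
Section~\ref{sec:related} describes earlier work and the ideas that we borrow.
Section~\ref{sec:prelim} recasts \prewb{} as a class of string programs.
Section~\ref{sec:lower} proves the first inclusion of (I), and (III).
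Section~\ref{sec:upper} proves the second inclusion.
Section~\ref{sec:negative} proves (II), and Section~\ref{sec:conclusion} lists what remains open.

\section{Related Work}\label{sec:related}

Chida and Terauchi~\cite{CT} formalized \rewbl{} and separated both of its fragments from REWB.
The closest work to ours is Uezato's~\cite{Uezato}.
Besides characterizing \rewbl, it shows that both fragments define unary non-indexed languages and have undecidable emptiness problems.
Its appendix tests one equality in \prewb{} by consuming the halves of two numbers.
Our Lemma~\ref{lem:merge} extends this halving trick.

More recent papers study the cost of matching.
Kumabe and Uezato~\cite{KU} and Nogami, Nakamura and Terauchi~\cite{NNT} give conditional lower bounds for backreferences.
Deng, Barri\`ere and Pit-Claudel~\cite{DBP} prove that JavaScript matching is \pspace-hard even without negative lookarounds.
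Their reduction recovers negation from the atomicity of JavaScript lookaheads and the priority order of backtracking.
Neither feature is present in the semantics of~\cite{CT,Uezato}, which is the one studied here.

Several of our ingredients are classical.
Counters simulate tapes as in~\cite{FMR}.
Pairs of counters with a fixed sum go back to Lipton~\cite{Lipton}.
Deferring many tests to one final check, and using small counters to build large ones, are central to the lower bound of Czerwi\'nski et al.\ for Petri nets~\cite{CLLLM}.
Shortest unrepeated suffixes were studied by de Luca~\cite{deLuca}.
Factorization forests~\cite{Simon} are an established tool for products of nonnegative matrices; see, for example,~\cite{CLMPW}.
The nested reachability test in Section~\ref{sec:negative} follows Savitch~\cite{Savitch} and Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep}.

\section{Preliminaries: \rewbl{} and Prefix Programs}\label{sec:prelim}

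Throughout, $w$ is the input over a finite nonempty alphabet $\Sigma$, and $n=|w|$.
Positions start at $0$, and $w[p..q)$ is the factor from position $p$ to position $q-1$.
We write $x\pre w$ if $x$ is a prefix of $w$.
Logarithms have base $2$.
For $m\ge1$, let $\bin(m)$ be the binary representation of $m$, let $\lg m=|\bin(m)|$, and let $\lg^{(j)}$ be the $j$-fold iterate of $\lg$.
NTMs may have several tapes.

\subsection{Regular Expressions with Backreferences and Lookaheads}

We use the syntax and semantics of~\cite{Uezato}. Expressions are given by
\[
E ::= \sigma \mid \epsilon \mid E+E \mid EE \mid E^* \mid (E)_x \mid \var{x} \mid {?(E)} \mid {!(E)},
\]
where $\sigma\in\Sigma$ and $x$ is a variable.
An expression denotes a relation on pairs $(p,\Lambda)$, where $0\le p\le n$ is the head position and $\Lambda$ maps variables to strings.
The constructs $\epsilon$, $+$, concatenation and ${}^*$ denote identity, union, composition and reflexive transitive closure.
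The others act on $(p,\Lambda)$ as follows.
\begin{itemize}
\item The expressions $\sigma$ and $\var{x}$ require $\sigma$, respectively $\Lambda(x)$, to be a prefix of $w[p..n)$. They move the head past it.
\item If $E$ leads to $(p',\Lambda')$, then $(E)_x$ leads to $(p',\Lambda'[x\mapsto w[p..p')])$, and $?(E)$ leads to $(p,\Lambda')$.
\item If $E$ leads nowhere, then $!(E)$ leads to $(p,\Lambda)$. Otherwise $!(E)$ leads nowhere.
\end{itemize}
We have $w\in L(E)$ if $E$ leads from position $0$, with all variables empty, to position $n$.
From~\cite{Uezato} we use two upper bounds: $\rlang\subseteq\nlog$, and the problem of deciding $w\in L(E)$, given $E$ and $w$, is in \pspace.

\begin{definition}\label{def:per}
A \emph{presentation} of $w$ is a string $u\#v\#\bin(m)$ with $w=uv^m$, $v\ne\epsilon$ and $m\ge1$, where $\#\notin\Sigma$.
It is \emph{$j$-short} if $|uv|\le\lg^{(j)}|w|$.
A language $L\in\nlog$ belongs to $\per(t)$ if, for some $j\ge1$, there is an NTM that accepts exactly the $j$-short presentations of words of $L$, and accepts each of them by a computation with $O(t(n))$ steps and $O(\log n)$ space.
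Here $n$ is the length of the presented word.
\end{definition}

A $j$-short presentation has length $\Theta(\log n)$. Thus $\nlog=\bigcup_c\per(n^c)$.

\subsection{Prefix Programs}

A \emph{prefix program} has finitely many \emph{registers}, which hold strings over $\Sigma$ and are initially empty.
A \emph{term} is a string of registers and letters, evaluated by concatenation.
The program is a finite directed graph with an initial node and a final node, together with an \emph{output term}.
Each edge carries an \emph{assignment} $X:=\theta$ or a \emph{test} $\theta\pre w$, where $\theta$ is a term.

A \emph{run} on $w$ is a path from the initial to the final node along which all tests hold.
It is \emph{accepting} if the output term has the value $w$ at its end.
It is \emph{tame} if all values taken by registers are factors of $w$.
The program \emph{defines} $L$ if it accepts only words of $L$ and has a tame accepting run on each of them.

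To \emph{spell} a register is to append nondeterministically chosen letters to it, one at a time.
To \emph{guess} a register is to empty it and then spell it.

\begin{lemma}\label{lem:programs}
A language is in $\plang$ if and only if a prefix program defines it.
The expression can be chosen without nested lookaheads.
\end{lemma}
\begin{proof}
Suppose that a program defines $L$.
If $L=\emptyset$, take the expression $?(\sigma)$ for any letter $\sigma$.
Otherwise, Kleene's theorem gives a regular expression for the instruction sequences on paths from the initial to the final node.
Read each register in a term as a backreference.
Replace $X:=\theta$ by $?(\Sigma^*(\theta)_X)$, replace $\theta\pre w$ by $?(\theta)$, and append the output term.
The head stays at position $0$ until the output term is reached.
The expression for an assignment succeeds exactly when the new value is a factor of $w$.
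Hence we match exactly the words with a tame accepting run.

Conversely, we translate an expression recursively, with one register for each variable.
The recursion carries a set $\mathcal S$ of registers that record the consumed text.
One distinguished member $P\in\mathcal S$ holds the prefix before the head.
A letter or a backreference appends its value to all registers in $\mathcal S$ and tests $P\pre w$.
For $(F)_x$, we empty a fresh register $Y$, translate $F$ with $\mathcal S\cup\set{Y}$, and set $x:=Y$.
For $?(F)$, we set $P':=P$ for a fresh register $P'$, and translate $F$ with the set $\set{P'}$ and distinguished member $P'$.
The regular operations become the usual operations on graphs.
At the top level $\mathcal S=\set{P}$, and the output term is $P$.
By structural induction, runs correspond to matches, and every run is tame.
\end{proof}

\section{From Log-space NTMs to \prewb}\label{sec:lower}

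We first enrich prefix programs with work tapes, counters and several final equalities.
We then remove these features one at a time.

\subsection{Programs with Counters and Claims}

Fix an integer $d\ge1$.
A \emph{counter program} has registers, assignments and tests as before.
It also has finitely many \emph{counters} with values in $\mathbb N$, initially $0$.
The counter instructions are
\[
c:=0,\qquad c:=1,\qquad c:=c'+c'',\qquad\text{and the \emph{assertion} }c=c'.
\]
All assertions must hold along a run.
In place of an output term, the program has a nonempty list of \emph{claims}.
A claim is a pair $(U,H)$ of registers, where $U$ is changed only by instructions $U:=U\sigma$ with $\sigma\in\Sigma$.
A run is accepting if, at its end, $UH^d=w$ holds for every claim.
A \emph{tape program} is defined in the same way, with finitely many Turing machine work tapes in place of counters.

Let $w=uz^d$.
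A run is \emph{$(u,z)$-honest} if it is accepting and tame, and every claim ends with $U=u$ and $H=z$.
A program $P'$ is \emph{sound for} $P$ if every word accepted by $P'$ is accepted by $P$.
Each transformation below is sound on all inputs, and preserves honest runs under a stated condition.

\begin{lemma}\label{lem:merge}
For every program $P$ without counters or tapes and with at most $d$ claims, there is a prefix program that is sound for $P$ and has a tame accepting run on every word on which $P$ has an honest run.
\end{lemma}
\begin{proof}
By repeating a claim, assume that the claims are $(U_1,H_1),\dots,(U_d,H_d)$.
After every $d$-th letter appended to $U_i$, append a guessed letter to a fresh register $A_i$.
Keep $|U_i|\bmod d$ in the finite control.
At the end, require all these remainders to have the same value $e$, guess $A_0$ of length $e$, and test $U_iH_i^d\pre w$ for every $i$.
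The output term is $A_0A_1\cdots A_dH_1\cdots H_d$.
If its value is $w$, then
\[
n=e+\sum_{i=1}^d\bigl(|A_i|+|H_i|\bigr)=\frac1d\sum_{i=1}^d|U_iH_i^d|.
\]
Each $U_iH_i^d$ is a prefix of $w$, so each has length exactly $n$. Thus all claims hold.
For a $(u,z)$-honest run, choose the guesses so that $A_0A_1\cdots A_d=u$.
\end{proof}

\begin{lemma}\label{lem:tapes}
For every tape program $P$ and constant $C$, there is a counter program $P'$ with the same claims that is sound for $P$ and has the following property for all large $n$.
Every $(u,z)$-honest run of $P$ with $T$ steps and at most $C\log n$ tape cells yields a $(u,z)$-honest run of $P'$ with $O(T\log n)$ steps and counter values at most $n^{1/4}$.
\end{lemma}
\begin{proof}
Represent each tape by two binary stacks, and each stack by at most $K$ segments, where $K$ is a constant.
A segment $\beta$ is stored in a counter as the number with binary representation $1\beta$.
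The finite control records which segment is on top.

To push a bit $i$, optionally start a new top segment with value $1$, and then set $c:=2c+i$ in the top segment.
To pop, there are two options.
The first asserts $c=1$ and continues with the segment below, or reports an empty stack if there is none.
The second guesses $c'\ge1$ by repeated doubling, guesses a bit $i$, asserts $c=2c'+i$, and sets $c:=c'$.
Every run simulates the stacks correctly.

For the given run, start a new segment whenever the top one has $\lfloor\frac14\log n\rfloor-1$ bits.
A constant $K$ suffices, all values are at most $n^{1/4}$, and a stack operation takes $O(\log n)$ instructions.
\end{proof}

\subsection{Exact Counters from a Unique Suffix}

For $w\ne\epsilon$, let $r(w)$ be the largest $i$ such that the suffix $w[i..n)$ occurs only once in $w$.
Then $0\le r(w)<n$.

\begin{lemma}\label{lem:marker}
For every counter program $P$, there is a program $P'$ without counters and with one more claim that is sound for $P$ and has the following property.
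If $P$ has a $(u,z)$-honest run on $w$ with counter values at most $r(w)$, and $|u|\ge r(w)$, then $P'$ has a $(u,z)$-honest run on $w$.
\end{lemma}
\begin{proof}
The program $P'$ starts with the following steps, using fresh registers. Its new claim is $(U,H)$.
\begin{enumerate}
\item Guess $X_0$.
\item Repeat any number of times: guess $Z$ and two letters $\sigma\ne\tau$, test $UZ\sigma\pre w$ and $X_0Z\tau\pre w$, and append a letter to $U$.
\item Repeat any number of times: append the same letter to $U$ and to $Y_0$.
\item Guess $H$, set $Y:=Y_0H^d$, and test $X_0Y\pre w$.
\end{enumerate}
Suppose that the new claim holds, and let $X$ be the value of $U$ after step~2.
Then $w=XY$, so the test in step~4 shows that $X_0$ is a prefix of $X$.
If it were a proper prefix, some round of step~2 would start with $U=X_0$, and its two tests would contradict each other.
Hence $X_0=X$.
For each $i<|X|$, step~2 therefore exhibits a mismatch between $w[i..n)$ and $Y$.
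An occurrence of $Y$ after position $|X|$ would not fit into $w$.
So $Y$ occurs only at position $|X|$.

Now represent each counter by the length of a register.
To compare registers $C$ and $C'$, copy them to $D$ and $D'$, append equally many guessed letters to both copies, and test $DY\pre w$ and $D'Y\pre w$.
Since $Y$ occurs only once, success implies $|C|=|C'|$.
This implements assertions.
For $c:=c'+c''$, set $R:=C'$ and $R':=\epsilon$, append equally many guessed letters to $R$ and $R'$, compare $R'$ with $C''$, and set $C:=R$.
The instructions $c:=0$ and $c:=1$ assign $\epsilon$ and a guessed letter.
Thus $P'$ is sound for $P$.

For the given honest run, put $r=r(w)$ and choose $X_0=X=w[0..r)$, $U=u$ and $H=z$.
Then $Y=w[r..n)$, and the mismatches for step~2 exist because $Y$ occurs only once.
Represent the value $c\le r$ by $w[0..c)$, and pass each comparison by extending both copies to $X$.
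All register values are factors of $w$.
\end{proof}

\subsection{Exact Counters in a Periodic Tail}

In the next two lemmas, the new program starts by guessing fresh registers $U$, $K$ and $V\ne\epsilon$.
It \emph{stores} a number $x$ by keeping $V^x$ in a register.
Stored numbers can be copied and added by assignments.
Suppose that the program adds the claim $(U,H)$ with $H=V^yK$, for a stored number $y$.
If this claim holds, comparing lengths gives
\begin{equation}\label{eq:guard}
U(V^xK)^d\pre w\quad\Longrightarrow\quad x\le y .
\end{equation}
Conversely, let $w=uv^{dh}$ and $y\le h$.
With the choices $U=u$, $V=v$ and $K=v^{h-y}$, the claim holds, and the test in \eqref{eq:guard} succeeds for every $x\le y$.
Moreover, stored numbers up to $h$ are then factors of $w$.

\begin{lemma}\label{lem:lift}
For every counter program $P$, there is a counter program $P'$ with one more claim that is sound for $P$ and has the following property.
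Suppose that $P$ has a $(u,v^h)$-honest run with $T$ steps and counter values below $2^b$, where $v\ne\epsilon$, $b\ge1$ and $2^{b+1}\le h$.
Then $P'$ has a $(u,v^h)$-honest run with counter values at most $b$ that executes $O(T+1)$ assertions.
\end{lemma}
\begin{proof}
The program $P'$ guesses $b\ge1$ in a counter, by increments. Put $\mu=2^b-1$.
The following subroutine generates a pair $(e,\bar e)$ of stored numbers.
Start with $(0,0)$.
Repeatedly replace $(e,\bar e)$ by $(2e,2\bar e+1)$ or by $(2e+1,2\bar e)$, count the rounds in a counter, and finally assert that their number is $b$.
The possible results are exactly the pairs with $e+\bar e=\mu$.
Prescribing the binary digits of $e$ yields the pairs $(0,\mu)$ and $(1,\mu-1)$.

Initially $P'$ generates $(0,\mu)$ and adds the claim with $y=2\mu$.
By \eqref{eq:guard}, it can then test $x\le2\mu$ for any sum $x$ of stored numbers.
Each counter $c$ of $P$ is replaced by a stored pair $(c,\bar c)$ with sum $\mu$, initially $(0,\mu)$.
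The instructions $c:=0$ and $c:=1$ generate the corresponding pairs.
The assertion $c=c'$ becomes
\[
c+\bar c'+\mu\le2\mu\qquad\text{and}\qquad c'+\bar c+\mu\le2\mu .
\]
For $c:=c'+c''$, generate a pair $(e,\bar e)$, test
\[
c'+c''+\bar e+\mu\le2\mu\qquad\text{and}\qquad e+\bar c'+\bar c''\le2\mu ,
\]
and copy the pair to $(c,\bar c)$.
These two tests say that $c'+c''\le e$ and $e\le c'+c''$.
Hence $P'$ is sound for $P$.

For the given honest run we have $2\mu\le h$, so the choices after \eqref{eq:guard} are available.
The counters of $P'$ stay at most $b$, and each simulated instruction executes at most one assertion.
\end{proof}

\begin{lemma}\label{lem:audit}
For every counter program $P$, there is a program $P'$ without counters and with one more claim that is sound for $P$ and has the following property.
Suppose that $P$ has a $(u,v^h)$-honest run with counter values at most $b$ and at most $T$ assertions, where $v\ne\epsilon$, $b,T\ge1$ and $2Tb^2\le h$.
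Then $P'$ has a $(u,v^h)$-honest run.
\end{lemma}
\begin{proof}
The program $P'$ stores the value of every counter and the product of every two counters, including squares.
After a counter assignment, each of these numbers is a fixed sum of their old values and constants.
For example, after $c:=c'+c''$, the new value of $c^2$ is $c'^2+2c'c''+c''^2$, and the new value of $ce$ for another counter $e$ is $c'e+c''e$.
So they can all be maintained by assignments, using temporary registers.

The program does not check an assertion $c=c'$.
Instead, it adds $c^2+c'^2$ to a stored number $S$ and adds $2cc'$ to a stored number $S'$. Both start at $0$.
At the end it makes the claim with $y=S'$, and tests $S\le S'$ by \eqref{eq:guard}.
The difference $S-S'$ is the sum of $(c-c')^2$ over all executed assertions.
Hence every assertion was true in an accepting run.
For the given honest run, $S=S'\le2Tb^2\le h$, and all other stored numbers are at most $b^2\le h$.
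\end{proof}

\subsection{Simulating Log-space NTMs}

\begin{theorem}\label{thm:lower}
Every language in $\per(n/\log^4n)$ is defined by a \prewb{} expression without nested lookaheads.
\end{theorem}
\begin{proof}
Let $M_0$ be a log-space NTM for $L\in\per(n/\log^4n)$.
Let $j$ and the NTM $M_1$ be as in Definition~\ref{def:per}, and put $d=j+3$.

We use two tape programs $P_0$ and $P_1$.
Both spell registers $U$ and $V\ne\epsilon$ and guess a number $h$ in binary.
They build $H=V^h$ by executing $H:=HH$ or $H:=HHV$ for each digit.
Their only claim is $(U,H)$.
\begin{itemize}
\item $P_0$ counts the letters of $U$ and $V$, and simulates $M_0$ on an input of length $|U|+dh|V|$.
To supply the letter at position $i$, it guesses a register $Z$ with exactly $i$ letters and a letter $\sigma$, and tests $Z\sigma\pre w$.
\item $P_1$ writes the letters of $U$ and $V$ on a work tape as it spells them, and simulates $M_1$ on $U\#V\#\bin(dh)$, where $h\ge1$.
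\end{itemize}
Each program reaches its final node only if the simulated machine accepts.
If the claim holds, then $w=UV^{dh}$. So both programs accept only words of $L$.

Let $w\in L$ be sufficiently long, and put $r=r(w)$.
We distinguish three cases.
In each case we transform $P_0$ or $P_1$ in a way that does not depend on $w$, and obtain a program without counters, with at most $d$ claims, and with an honest run on $w$.

\emph{Case 1: $r\ge n^{1/4}$.}
With $h=0$, the program $P_0$ has a $(w,\epsilon)$-honest run in space $O(\log n)$.
Apply Lemma~\ref{lem:tapes} and then Lemma~\ref{lem:marker}.

In the other two cases $r<n^{1/4}$, and we need a factorization of $w$.
By the maximality of $r$, the suffix $w[r+1..n)$ also occurs at a position $r+1-p$ with $1\le p\le r+1$.
Thus $w[i]=w[i-p]$ for $r+1\le i<n$.
Put $h=\lfloor(n-r-1)/(dp)\rfloor$.
Let $u$ be the prefix of length $n-dhp$, and let $v$ consist of the next $p$ letters.
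Then
\[
w=uv^{dh},\qquad |u|>r,\qquad |uv|\le(d+2)(r+1),\qquad h=\Omega\bigl(n/(r+1)\bigr).
\]
Put $b_1=\lg\lfloor n^{1/4}\rfloor$ and $b_{i+1}=\lg b_i$.
Then $b_i<2^{b_{i+1}}$ and $b_i\le\lg^{(i)}n$.
Since $h=\Omega(n^{3/4})$, we also have $2^{b_i+1}\le4n^{1/4}\le h$.

\emph{Case 2: $\lg^{(j+1)}n\le r<n^{1/4}$.}
The program $P_0$ has a $(u,v^h)$-honest run in space $O(\log n)$.
After Lemma~\ref{lem:tapes}, its counter values are below $2^{b_1}$.
Apply Lemma~\ref{lem:lift} $j+1$ times, with $b=b_1,\dots,b_{j+1}$.
The counter values are now at most $b_{j+1}\le r$, so Lemma~\ref{lem:marker} applies.
The number of claims is $1+(j+1)+1=d$.

\emph{Case 3: $r<\lg^{(j+1)}n$.}
Now $|uv|\le(d+2)\lg^{(j+1)}n\le\lg^{(j)}n$, so $u\#v\#\bin(dh)$ is $j$-short.
Hence $P_1$ has a $(u,v^h)$-honest run with $O(n/\log^4n)$ steps in space $O(\log n)$.
Apply Lemma~\ref{lem:tapes}, and then Lemma~\ref{lem:lift} with $b=b_1$.
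The resulting run has $T=O(n/\log^3n)$ assertions and counter values at most $b_1=O(\log n)$.
Thus $2Tb_1^2=O(n/\log n)$, whereas $h=\Omega(n/\log\log n)$.
So Lemma~\ref{lem:audit} applies, and there are three claims.

Finally, apply Lemma~\ref{lem:merge} to the three programs.
Take the union of the results and of the finitely many words of $L$ that were too short for the argument.
This prefix program defines $L$, and Lemma~\ref{lem:programs} gives the expression.
\end{proof}

\begin{corollary}\label{cor:almost}
Let $L\in\nlog$ and $j\ge1$. The following hold, with unnested lookaheads.
\begin{enumerate}
\item[(a)] The set of words of $L$ that have no $j$-short presentation is in $\plang$.
\item[(b)] Some subset of $L$ in $\plang$ omits at most $\lg^{(j)}n$ words of $L$ of each length $n\ge1$.
\item[(c)] If $\dashv$ is a new letter, then $\set{w{\dashv}:w\in L}\in\plang$.
\item[(d)] $L_{\textup{prime}}\in\plang$.
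\end{enumerate}
\end{corollary}
\begin{proof}
The existence of a $j$-short presentation is decidable in log space.
So the set in (a) is in \nlog, and it has no $j$-short presentations to recognize.
For (b), apply (a) with $j+2$.
With $s=\lg^{(j+2)}n$, at most $s^2|\Sigma|^s=o(\lg^{(j)}n)$ words of length $n$ are omitted. The finitely many short words can be added.
In (c), every presentation has $m=1$, so only finitely many are $1$-short.
For (d), compute $n$ from the presentation and use trial division, which takes time $\sqrt n\,\log^{O(1)}n$ and space $O(\log n)$.
\end{proof}

\subsection{Membership Problem of \prewb}

When the expression is part of the input, the number of variables is unbounded, and one input letter is enough.

\begin{theorem}\label{thm:pspace}
Deciding $a\in L(E)$, for a given \prewb{} expression $E$ without nested lookaheads, is \pspace-complete.
\end{theorem}
\begin{proof}
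The upper bound is from~\cite{Uezato}.
For hardness, take a linear bounded automaton and its input.
Use one variable $f$ for each fact of the form ``the state is $q$'', ``the head is at cell $i$'' or ``cell $i$ holds $\gamma$''.
The value $\epsilon$ means true, and the value $a$ means false.
At position $0$ of the word $a$, the expression $(\epsilon)_f$ makes $f$ true, $?((a)_f)$ makes it false, and $?(\var{f}\,a)$ succeeds exactly when it is true.
For each transition $\delta$ and cell $i$, let $E_{\delta,i}$ check the three facts that the move requires, make them false, and make the three resulting facts true.
Let $E_{\text{init}}$ set up the initial configuration, and let $E_{\text{acc}}$ check that the state is accepting.
The expression $E_{\text{init}}\,(\sum_{\delta,i}E_{\delta,i})^*\,E_{\text{acc}}\,a$ is computable in polynomial time.
It matches $a$ exactly when the automaton accepts.
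\end{proof}

\section{From \prewb{} to Time-bounded Log-space NTMs}\label{sec:upper}

We now show that a prefix program has accepting runs of nearly linear length on the almost periodic words that it defines.

\subsection{Finding Increasing Pairs by Simon's Theorem}

We use the following form of the factorization forest theorem~\cite{Simon}.
Let $\varphi$ be a morphism from $\mathcal A^+$ to a finite semigroup.
Then there is a constant $\eta$ such that every word in $\mathcal A^+$ is the sequence of leaves of an ordered tree of height at most $\eta$ with the following two properties.
Every inner node has at least two children.
If a node has three or more children, then $\varphi$ maps the factors below these children to one and the same idempotent.

A function is \emph{elementary} if it is bounded by a tower of exponentials of fixed height.
Vectors are row vectors and are compared coordinatewise.

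\begin{lemma}\label{lem:pair}
For every finite set $\mathcal A$ of $k\times k$ matrices over $\mathbb N$, there is a nondecreasing elementary function $F$ with the following property.
Let $x_0,\dots,x_T\in\mathbb N^k$ satisfy $x_t=x_{t-1}A_t$ with $A_t\in\mathcal A$, and let the times $0,\dots,T$ be coloured with at most $N$ colours.
If $T\ge F(N)$, then there are times $s<t$ of the same colour with $x_s\le x_t$.
\end{lemma}
\begin{proof}
Map a word over $\mathcal A$ to the Boolean matrix that marks the nonzero entries of its product.
This is a morphism, because the entries are nonnegative.
Take a tree of height at most $\eta$ for $A_1\cdots A_T$, and assume that the required times do not exist.
We show that a node of height at most $i$ has at most $f_i$ leaves, where
\[
f_0=1,\qquad f_{i+1}=f_i\cdot\bigl(k+N(|\mathcal A|+1)^{kf_i}\bigr).
\]
Then $F(N)=f_\eta+1$ proves the lemma.

The bound is clear for leaves and for nodes with two children.
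Consider a node of height at most $i+1$ with $m\ge3$ children.
Let $B_1,\dots,B_m$ be the products below the children, and let $e$ be their common idempotent Boolean image.
Let $y_0,\dots,y_m$ be the vectors at the boundaries of the children, so that $y_s=y_{s-1}B_s$.
Call a coordinate $p$ \emph{recurrent} if $e(p,p)=1$.
For such a coordinate $B_s(p,p)\ge1$, so $y_s(p)$ is nondecreasing in $s$.

Let $q$ be a nonrecurrent coordinate, and let $s\ge k$.
Expand $y_s(q)=\sum_p y_{s-1}(p)B_s(p,q)$, and keep expanding the terms whose coordinate is nonrecurrent.
No such term with a nonzero coefficient remains after $k$ rounds.
Otherwise the graph of $e$ would contain a walk with $k$ edges through nonrecurrent coordinates, and hence a cycle through them.
Since $e$ is transitive, the coordinates on this cycle would be recurrent.
Therefore
\[
y_s(q)=\sum_{g=1}^{k}\ \sum_{p\text{ recurrent}}\gamma_{g,p,q}\;y_{s-g}(p),
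\]
with nonnegative coefficients that depend only on $e$ and $B_{s-k+1},\dots,B_s$.

It follows that $y_s\le y_t$ whenever $k\le s<t$ and the $k$ children ending at $s$ spell the same words as the $k$ children ending at $t$.
By our assumption, two such boundaries have different colours.
There are at most $(|\mathcal A|+1)^{f_i}$ possible words below a child.
Hence $m-k+1\le N(|\mathcal A|+1)^{kf_i}$, and the node has at most $f_{i+1}$ leaves.
\end{proof}

\subsection{Shortening Accepting Runs}

Let $w=uv^m$ with $v\ne\epsilon$ and $m\ge1$, and put $\rho=|uv|$.
The prefixes of the infinite word $uvvv\cdots$ are accepted by a deterministic automaton with $\rho+1$ states, including a rejecting sink.
The \emph{type} of a string is the map that it induces on these states.
There are at most $(\rho+1)^{\rho+1}$ types, and the type of a concatenation is determined by the types of its parts.
A string is a prefix of $w$ exactly when its length is at most $n$ and its type does not send the initial state to the sink.

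\begin{lemma}\label{lem:short}
For every prefix program there is a nondecreasing elementary function $G$ with the following property.
If the program has a tame accepting run on $w=uv^m$, then it has an accepting run with at most $n\,G(|uv|)$ steps in which all register values have length at most $n$.
\end{lemma}
\begin{proof}
Take a shortest accepting run among those whose register values have length at most $n$.
Let $T$ be its length, and let $k$ be the number of registers.

Define terms $\theta_T,\dots,\theta_0$ backwards, starting with the output term $\theta_T$.
If step $t$ is $X:=\theta$, obtain $\theta_{t-1}$ from $\theta_t$ by substituting $\theta$ for $X$.
If step $t$ is a test, let $\theta_{t-1}=\theta_t$.
At time $t$, the value of $\theta_t$ is $w$.
Let $\Phi_t$ be the number of symbol occurrences in $\theta_t$ whose value at time $t$ is nonempty.
Each such occurrence expands to at least one such occurrence in $\theta_{t-1}$. So
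\[
n\ge\Phi_0\ge\Phi_1\ge\dots\ge\Phi_T\ge1 .
\]
If $\Phi_{t-1}=\Phi_t$, each expands to exactly one, which has the same value.
Hence the times split into at most $n$ intervals, on each of which the set $\mathcal C$ of nonempty values of symbols in $\theta_t$ does not change.
We have $|\mathcal C|\le k+|\Sigma|$.

Fix one interval.
Colour each of its times by the current node and by two pieces of information for each register: its type, and its value if that value lies in $\mathcal C\cup\set{\epsilon}$ (a special symbol otherwise).
The number $N$ of colours is bounded by an elementary function of $\rho$.
Let $x_t\in\mathbb N^{k+1}$ list the lengths of the registers at time $t$, followed by the constant $1$.
Each instruction multiplies this vector by a fixed matrix over $\mathbb N$.
Let $F$ be given by Lemma~\ref{lem:pair} for these matrices.

Suppose that the interval contains at least $F(N)$ steps.
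Then it contains times $s<t$ of the same colour with $x_s\le x_t$.
Delete steps $s+1,\dots,t$.
By induction over the remaining steps, every register has the same type as in the original run, and its length is no greater.
So all later tests still hold, and all lengths are still at most $n$.
The new output is the value of $\theta_t$ under the register values of time $s$.
Every register occurring in $\theta_t$ has a value in $\mathcal C\cup\set{\epsilon}$ at time $t$.
Since the colours agree, it has the same value at time $s$.
Thus the output is still $w$, which contradicts the choice of the run.

Each interval therefore contains at most $F(N)$ times, and $T\le nF(N)$.
\end{proof}

\begin{theorem}\label{thm:upper}
$\plang\subseteq\per(n\log^2n)$.
\end{theorem}
\begin{proof}
Let $L\in\plang$. Then $L\in\nlog$, and by Lemma~\ref{lem:programs} some prefix program defines $L$.
Take $G$ from Lemma~\ref{lem:short}.
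Since $G$ is elementary, there is $j\ge2$ with $G(\lg^{(j)}n)=O(\log n)$.

The NTM computes $n$ and checks that its input is a $j$-short presentation.
It then guesses a run of the program.
It keeps the current node, and for each register the type and the length in binary.
It rejects if a register length exceeds $n$.
These data determine the result of each test, and whether the output is a prefix of $w$ of length $n$.
They occupy $O(\log n)$ space.
Because $\rho=O(\log\log n)$, one step can be simulated in time $O(\log n)$.
For $w\in L$, Lemma~\ref{lem:short} provides an accepting run with $O(n\log n)$ steps.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give result (I).

\begin{corollary}\label{cor:main}
$\per(n/\log^4n)\subseteq\plang\subseteq\per(n\log^2n)$.
\end{corollary}

\subsection{Comparing \prewb{} with \nlog}

Let $\ell$ denote the length of a binary input.
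We write $\nspace(\ell)$ for nondeterministic linear space.
The class $\ntisp(t,\ell)$ consists of the binary languages of NTMs that accept each member within $O(t)$ steps and $O(\ell)$ space simultaneously.
Counting configurations gives $\nspace(\ell)=\bigcup_c\ntisp(2^{c\ell},\ell)$.
The comparison with \nlog{} depends on whether the constant $c$ can be reduced to about $1$.

\begin{corollary}\label{cor:barrier}\leavevmode
\begin{enumerate}
\item[(a)] If $\nspace(\ell)\subseteq\ntisp(2^\ell/\ell^5,\ell)$, then $\plang=\nlog$ over every alphabet.
\item[(b)] If $\plang=\nlog$ over some alphabet, then $\nspace(\ell)\subseteq\ntisp(2^\ell\ell^2,\ell)$ and $\nlog\ne\np$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $L\in\nlog$.
Encode a presentation in binary, using a fixed block code for the letters of $u\#v\#$ and leaving $\bin(m)$ unchanged.
The code of a $3$-short presentation has length $\ell=\Theta(\log n)$, with $\ell\le\lg n+O(\lg^{(3)}n)$.
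Hence $2^\ell\le n(\log\log n)^{O(1)}$.
The codes of the $3$-short presentations of words of $L$ form a language in $\nspace(\ell)$, because a log-space NTM can be simulated on $uv^m$ without writing this word down.
By the hypothesis, they are accepted in space $O(\log n)$ and time $O(2^\ell/\ell^5)=O(n/\log^4n)$.
Now apply Theorem~\ref{thm:lower}.

(b) Fix a letter $a$ of the alphabet.
For a binary language $A$, let $L_A=\set{a^n:\bin(n)=1x\text{ for some }x\in A}$.
Then $A\in\nspace(\ell)$ if and only if $L_A\in\nlog$.
In that case, take the NTM of Theorem~\ref{thm:upper} for $L_A$ and run it on $\#a\#1x$.
This presentation is $j$-short for every $j$, and $n<2^{|x|+1}$.
So $A\in\ntisp(2^\ell\ell^2,\ell)$.

Suppose also that $\nlog=\np$.
For every $A\in\ntime(2^{3\ell})$ we have $L_A\in\np=\nlog$, and hence $A\in\ntime(2^{2\ell})$.
This contradicts the nondeterministic time hierarchy theorem~\cite{SFM}, by which $\ntime(2^{2\ell})\subsetneq\ntime(2^{3\ell})$.
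\end{proof}

\section{Expressiveness of \nrewb}\label{sec:negative}

In \nrewb, a variable can hold only text that lies before the head.
This is a severe restriction when the input has two different letters, but it costs nothing on unary inputs.

\subsection{A Binary Language outside \nrewb}

\begin{theorem}\label{thm:negsep}
The language $\set{a^kb^k:k\ge1}$ is not in $\nlang$.
\end{theorem}
\begin{proof}
Let $E$ be a \nrewb{} expression.
By Thompson's construction, view $E$ and each lookahead body in $E$ as a finite graph.
An edge is silent, reads a letter or a variable, opens or closes a capture, or checks that a lookahead body fails.
Give each capture a buffer.
The buffer is emptied when the capture opens, records what its graph reads inside the capture, and is copied to the variable when the capture closes.
A configuration consists of a node, a position, and the contents of the variables and buffers.
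It is \emph{successful} if it can reach the final node of its graph.
For the graph of $E$ itself, this must happen at the end of the input.
In all configurations that arise, including those inside lookaheads, every content is a factor of the text before the head.

Consider an input $a^kb^m$.
From position $k$ on, a content that contains the letter $a$ can never be read.
Extending or copying it preserves this property.
By induction on the nesting depth of lookaheads, the success of a configuration at a position at least $k$ therefore depends only on three things: the node, the number of remaining letters, and the contents, where all contents containing $a$ are identified.
At position $k$, all contents lie in $a^*$.
So success depends only on $m$ and on the \emph{profile}, which consists of the node and the set of empty variables and buffers.
There are finitely many profiles.
Hence there are distinct $m,m'\ge1$ for which the same profiles are successful.

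We claim that, for every $k$, a configuration at a position at most $k$ with contents in $a^*$ is successful on $a^kb^m$ exactly when it is successful on $a^kb^{m'}$.
We use induction on the nesting depth.
At position $k$, the claim holds by the choice of $m$ and $m'$.
At an earlier position, a reading edge can consume only $a$'s.
It thus behaves identically on both inputs and cannot move past position $k$.
Lookahead edges behave identically by the induction hypothesis.
A successful path either reaches position $k$, or ends earlier in the graph of a lookahead body.
In both cases the claim follows.

Taking $k=m$, we find that $E$ matches $a^mb^m$ exactly when it matches $a^mb^{m'}$.
\end{proof}

Every presentation of $a^kb^k$ has $|uv|\ge k$.
So this language belongs to $\plang$ by Theorem~\ref{thm:lower}, and $\plang\not\subseteq\nlang$ when $|\Sigma|\ge2$.

\subsection{Simulating Unary Log-space NTMs by \nrewb}

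\begin{theorem}\label{thm:negunary}
Every language $L\subseteq a^*$ in \nlog{} belongs to $\nlang$.
\end{theorem}
\begin{proof}
Write $!!(F)$ for $!(!(F))$. This expression checks that $F$ matches and changes nothing.
Put $\$={!(a)}$ and
\[
[x=y]\ =\ {!!}\bigl(a^*\ {!!}(\var{x}\,\$)\ {!!}(\var{y}\,\$)\bigr).
\]
The test $[x=y]$ succeeds exactly when $x$ and $y$ are equal and no longer than the unread input.
Represent a counter value $c$ by $a^c$.
The four counter instructions become $(\epsilon)_c$, $(a)_c$, $(\var{c'}\,\var{c''})_c$ and $[c=c']$, and $(a^*)_c$ guesses a value.
By Kleene's theorem, any finite graph of such instructions becomes an expression, and its matches always simulate the instructions correctly.

Put $B=\lfloor n^{1/4}\rfloor$.
An instruction whose values are at most $B$ consumes at most $B$ letters, and it can be executed whenever $B$ letters remain.
We encode work tapes of size $O(\log n)$ as in the proof of Lemma~\ref{lem:tapes}.
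One move then takes $O(\log n)$ instructions with values at most $B$.

\emph{First step: obtaining the input length.}
For some $e\in\set{0,\dots,4}$, chosen by a union, the expression starts with $(a^*)_X\ {!!}(\var{X}\var{X}\var{X}\var{X}\,a^e\,\$)$.
This forces $n=5|X|+e$.
Next it guesses a binary number on a work tape.
For each digit it executes $(\var{H}\var{H})_H$ or $(\var{H}\var{H}a)_H$, and it finishes with $[H=X]$.
Success implies that the tape holds $|X|$ in binary.
For the correct guess, the assignments to $H$ consume at most $2|X|$ letters in total, and the counters consume $O(B\log^2n)$ letters.
So $2|X|-o(n)$ letters remain, which suffices for $[H=X]$ when $n$ is large.

\emph{Second step: running the machine.}
Since $L\in\nlog$, there is an NTM that starts with this tape and accepts exactly when $a^{5|X|+e}\in L$.
It uses $O(\log n)$ space, so a shortest accepting computation has $n^{O(1)}$ moves.
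Encode its configuration, including the finite control of the encoding, by a tuple $\vec z$ of counters.
Let $\mathit{Move}$ be an expression that performs one move on $\vec z$.
With fresh tuples $\vec y_0,\vec y_1,\dots$, define
\[
S_0=\epsilon+\mathit{Move},\qquad
S_{i+1}=\Bigl(\text{guess }\vec y_i\,;\ \ {!!}\bigl(S_i\,[\vec z=\vec y_i]\bigr)\,;\ \ \vec z:=\vec y_i\Bigr)^*,
\]
where the operations on tuples are performed componentwise.
The expression $S_i$ does not modify $\vec y_i$.
By induction, it can change $\vec z$ only to the encoding of a reachable configuration.

Conversely, for each $i$ there is a constant $\gamma_i$ such that $S_i$ can perform any sequence of at most $B^i$ moves with values at most $B$, using only the next $\gamma_iB^2$ letters, provided that this many remain.
This is clear for $i=0$.
For $S_{i+1}$, split the sequence into at most $B$ parts with at most $B^i$ moves each.
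Each iteration consumes $O(B)$ letters, because the letters used inside $!!$ are given back.
So $\gamma_{i+1}=\gamma_i+O(1)$ suffices.

Choose a constant $i$ such that $B^i$ bounds the length of a shortest accepting computation for large $n$.
Continue the expression with $S_i$, a test that $\vec z$ is accepting, and $a^*$.
It matches only words of $L$.
Since $B^2=o(n)$, it matches all sufficiently long words of $L$.
The remaining finitely many words are added by a union.
\end{proof}

Theorems~\ref{thm:negsep} and~\ref{thm:negunary}, together with $\rlang\subseteq\nlog$, give result (II).

\begin{corollary}
$\nlang=\nlog$ over $\Sigma$ if and only if $|\Sigma|=1$.
\end{corollary}

\section{Future Work and Conclusion}\label{sec:conclusion}

Positive lookaheads alone give backreferences the full power of \nlog{} on all inputs that are not almost periodic.
On almost periodic inputs they give the power of log-space NTMs with nearly linear running time.
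Negative lookaheads alone give the full power of \nlog{} exactly over unary alphabets.

Three questions remain.
First, we expect that $\plang\ne\nlog$, but we have not proved it.
By Corollary~\ref{cor:barrier}, a proof would establish $\nspace(\ell)\not\subseteq\ntisp(2^\ell/\ell^5,\ell)$, a lower bound that to our knowledge is open.
Second, the two time bounds in Corollary~\ref{cor:main} differ by a factor of $\log^6n$, and we do not know a standard machine model for which they coincide.
Third, it would be interesting to describe $\nlang$ over two or more letters.

\end{document}
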